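\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\Cech}{{\v Cech}{} }
\newcommand{\tB}{\tilde B}
\newcommand{\tX}{\tilde X}
\newcommand{\tsigma}{\tilde\sigma}
\newcommand{\inv}{\varprojlim}
\newcommand{\dir}{\varinjlim}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Realizing cohomology by substitution tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

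\maketitle

\begin{abstract}
By a theorem of Anderson and Putnam, the cohomology of a substitution
tiling space is the direct limit of the cohomology of a finite complex
under a self-map. We prove a converse. Take any self-map of any finite
connected complex, and multiply it by a high power of a toral
endomorphism with a dominant expanding subspace of dimension $d$. The
product is modelled below degree $d$ by a primitive nonperiodic
substitution of $\R^d$, and a condition on torsion gives degree $d$ as
well. It follows that, with finite coefficients, the Anderson--Putnam
theorem is the only restriction on the cohomology ring of a substitution
tiling space. With integer coefficients it is the only restriction on
the groups, up to free $\Z[1/\lambda]$ summands. We also determine the
possible torsion in every degree and the possible first cohomology of a
self-similar tiling space, and we show that the existence of a
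nonabelian finite cover is undecidable for planar substitutions.
\end{abstract}

\section{Introduction}

\Cech cohomology has been the main topological invariant of a
substitution tiling since 1998, when Anderson and Putnam \cite{ap}
showed how to compute it. It classifies the deformations of the tiles
\cite{CS}, it carries the frequencies of patches, and the eigenvalues of
the substitution on it govern the convergence of ergodic averages
\cite{ST}. The computation presents the tiling space as the inverse
limit of a finite complex under a self-map. Barge, Diamond, Hunton and
Sadun \cite{BDHS} made it much more efficient by using the fact that
only the homotopy class of this map matters.

The inverse problem asks which groups and rings occur. In dimension one
the complex is a graph and a good deal is known. Lind \cite{Lind} found
the possible expansion factors. Maloney \cite{Mal} realized every simple
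stationary dimension group as the ordered cohomology of a tiling space,
and substitutions whose cohomology has the least possible rank were
constructed in \cite{BBJS}. In higher dimensions the examples come
mostly from products and from individual calculations. These have turned
up torsion, in the pinwheel space \cite{BDHS} and in projection tilings
\cite{GHK}, and pairs of tiling spaces with the same groups but
different rings \cite{LRT}. Maloney \cite{Mal} asked which torsion
groups can appear in the top degree.

There are two reasons to expect the answer to be restrictive. An
Anderson--Putnam complex is a flat branched manifold, and its self-map
is an expanding immersion. Moreover, the collaring that is needed to
make a substitution force its border creates cohomology that is hard to
predict, let alone prescribe.

We show that this special structure is compatible with any topology at
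all, once a torus factor is allowed. Let $M$ be an $N\times N$ integer
matrix with a dominant expanding invariant subspace $E$ of dimension
$d$. Let $Y$ be any finite connected complex and $g$ any self-map of
$Y$. Our main result, Theorem \ref{main}, gives for each large $n$ a
primitive nonperiodic substitution of $\R^d$, with expansion $(M|_E)^n$,
whose tiling space $\Om$ satisfies
\begin{equation}\label{intro}
\check H^k(\Om)\cong\dir\big(H^k(\T^N\times Y),\,(M^n\times g)^*\big)
\end{equation}
for all $k<d$. The same holds for $k=d$ if $M^n\times g$ kills the
torsion of $H_d(\T^N\times Y)$. The isomorphism is induced by a map of
complexes, so it respects products and cohomology operations.

Taking $M$ to be a suitable multiple of the identity makes the torus
invisible to finite coefficients. Consequently {\em the rings $\check
H^*(\Om;\Z/m)$ of $d$-dimensional substitution tiling spaces are exactly
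the direct limits of the rings $H^*(Y;\Z/m)$ of finite connected
complexes of dimension at most $d$ under self-maps}. With integer
coefficients, every sequence of groups permitted by the Anderson--Putnam
theorem occurs after adding free $\Z[1/\lambda]$-modules. In particular
the torsion subgroups in degrees $2,\dots,d$ can be arbitrary finite
abelian groups, which answers the question of Maloney mentioned above.
Other choices of $M$ and $Y$ determine, up to powers of the
substitution, the possible first cohomology for any self-similar
expansion, and the possible action on each rational cohomology group for
an integer expansion factor. We do not classify the integral cohomology
rings exactly, and we always pass to a large power of $M$.

The proof starts from the complex and builds the substitution
afterwards. We form a complex $B$ from all the labelled simplices that
can occur in a discrete surface in $\R^N\times Y$. It agrees with
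$\T^N\times Y$ except for a large group of $d$-cycles, and this group is
generated by differences of two patches with the same boundary. A
substitution is obtained by inflating a discrete surface and rounding it
again. We arrange for every supertile to contain many places where one
such patch can be exchanged for the other, and we use these exchanges to
make the substitution annihilate the unwanted cycles.

Several ingredients are borrowed. Following surfaces in a lattice under
an integer matrix is a device from the study of expansion maps
\cite{Ken,KS}. Absorbing an integer error into a large positive supply
goes back at least to \cite{Lind}. Lemma \ref{inflation} is an explicit
case of a formula of Bj\"orner, Wachs and Welker \cite{BWW}, and the
redrawing of tile boundaries in Theorem \ref{tiling} follows Solomyak
\cite{Sol2}.

Section 2 sets out terminology and states the main theorem. The complex
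$B$ is built in Section 3 and the substitution in Section 4. In Section
5 we correct the top homology and finish the proof. Section 6 contains
the classification results, and Section 7 gives examples, including the
realization of finitely presented groups.

\section{Notation and Terminology}

A {\em tile} is a compact subset of $\R^d$, equal to the closure of its
interior, together with a label. Tiles are compared by translations
only. Let $L$ be a linear map whose eigenvalues have modulus greater
than one. A {\em substitution with expansion $L$} assigns to each of
finitely many prototiles $p$ a patch with support $Lp$. Its {\em tiling
space} $\Om$ consists of the tilings whose patches all occur in iterated
images of prototiles. We include three standard hypotheses in the word
``substitution'': it is primitive, it has finitely many patches of each
size up to translation, and no tiling in $\Om$ has a nonzero period. The
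substitution then acts on $\Om$ as a homeomorphism $\sigma$, and the
translation action is minimal and uniquely ergodic \cite{ap,Sol1}.

By the {\em Anderson--Putnam theorem} we mean the statement that
$(\Om,\sigma)$ is the inverse limit of a finite connected complex of
dimension $d$ under a self-map \cite{ap}. (When the tiles are not
polyhedra, one applies the construction of \cite{BDHS}, with a large
collar, to a locally equivalent Voronoi tiling.) Call an abelian group
{\em stationary} if it is the direct limit of a finitely generated
abelian group under a single endomorphism. Thus each $\check H^k(\Om)$
is stationary and $\check H^1(\Om)$ is torsion free. Coefficients are
integers unless others are shown. A map of connected complexes is {\em
$d$-connected} if it is bijective on $\pi_j$ for $j<d$ and surjective on
$\pi_d$.

A {\em Perron splitting} for an $N\times N$ integer matrix $M$ is an
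invariant decomposition $\R^N=E\oplus F$, with $E\neq0$, such that every
eigenvalue of $\phi=M|_E$ has modulus greater than $1$ and greater than
the modulus of every eigenvalue of $\psi=M|_F$. We allow $F=0$. For such
a splitting, $\|\phi^{-n}\|$ and $\|\psi^n\|\,\|\phi^{-n}\|$ tend to
zero.

A finite simplicial complex carries the metric given by its barycentric
coordinates. Every finite CW complex is homotopy equivalent to a finite
simplicial complex of the same dimension.

\begin{theorem}\label{main}
Let $M$ have a Perron splitting with $\dim E=d$. Let $Y$ be a finite
connected simplicial complex with a base vertex $w_0$, and let
$g_n:Y\to Y$ be Lipschitz maps fixing $w_0$ such that
$\Lip(g_n)\,\|\phi^{-n}\|\to0$. Put $K=\T^N\times Y$ and
$f_n=M^n\times g_n$.

There are a finite complex $B$ of dimension $d$ and a $d$-connected map
$q:B\to K$ with the following property. For every sufficiently large $n$
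there are a map $\sigma:B\to B$ with $q\sigma\simeq f_nq$ and a
substitution with expansion $\phi^n$ such that:
\begin{enumerate}
\item the tiling space $\Om$ is homeomorphic to $\inv(B,\sigma)$, with
the substitution acting as the map induced by $\sigma$;
\item for every coefficient group $G$, the homomorphism
$$q^*:\dir\big(H^k(K;G),f_n^*\big)\longrightarrow\check H^k(\Om;G)$$
is bijective for $k<d$ and injective for $k=d$;
\item if $(f_n)_*$ vanishes on the torsion subgroup of $H_d(K)$, then
$q^*$ is bijective for $k=d$ too.
\end{enumerate}
If $M$ is a multiple of the identity, the tiles are labelled simplices.
\end{theorem}

Any map $g:Y\to Y$ is homotopic to a Lipschitz map fixing $w_0$, and the
constant sequence $g_n=g$ satisfies the hypothesis. This gives
(\ref{intro}).

\section{The flexible complex}

\subsection{Coordinates}

Write $\Gamma$ for the lattice preserved by $M$, so that
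$\T^N=\R^N/\Gamma$, and put $c=N-d$. Take a basis adapted to $E\oplus
F$, perturb it to a rational basis, and divide it by a suitable integer.
In the resulting coordinates $(t,y)\in\R^d\times\R^c$, the lattice
$\Gamma$ has finite index in $\Z^d\times\Z^c$, and
$$E=\{y=A_Et\},\qquad F=\{t=A_Fy\},$$
where the linear maps $A_E$ and $A_F$ are as small as we please. The
smallness needed below depends only on $N$. (If $c=0$ we keep the
standard coordinates.) The maps
$$\pi(t,y)=t-A_Fy,\qquad \rho(t,y)=y-A_Et$$
have kernels $F$ and $E$. We use them to identify $E$ with $\R^d$ and
$F$ with $\R^c$, so that $\pi M=\phi\pi$ and $\rho M=\psi\rho$.

\subsection{Configurations and lenses}

Let $\Delta$ be the triangulation of $\R^d$ cut out by the hyperplanes
$t_i\in\Z$ and $t_i-t_j\in\Z$. Its vertex set is $\Z^d$, and its
simplices have diameter at most $\sqrt d$.

Let $V$ be the simplicial complex whose vertices are the triples
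$(y,w,i)$, with $y\in\Z^c$, $w$ a vertex of $Y$, and $i\in\{0,1\}$. A
set of triples spans a simplex if the $y$'s lie in one unit cube of
$\Z^c$ and the $w$'s span a simplex of $Y$. We call $i$ the {\em bit}.

Let $\tX$ be the complex whose vertices are the pairs $(v,a)$, with
$v\in\Z^d$ and $a$ a vertex of $V$, and whose simplices are the sets
that project to simplices of both $\Delta$ and $V$. Let $\tB\subset\tX$
consist of the simplices that project {\em injectively} to $\Delta$. A
simplex of $\tB$ is thus a simplex of $\Delta$ with its vertices
labelled by vertices of one simplex of $V$. The group $\Gamma$ acts
freely on both complexes by translating $(v,y)$, and we put
$$X=\tX/\Gamma,\qquad B=\tB/\Gamma.$$
Then $B$ is a finite complex of dimension $d$. Its $d$-cells inherit an
orientation from $\R^d$.

Forgetting the bit and extending linearly over simplices defines an
equivariant map $\tilde p:\tX\to\R^d\times\R^c\times Y$. The target is
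covered by the products of a closed simplex of $\Delta$, a closed face
of a unit cube, and a closed simplex of $Y$. This cover is closed under
nonempty intersections, and the preimage of each member is a simplex. So
$\tilde p$ is a homotopy equivalence, and it descends to a homotopy
equivalence $p:X\to K$.

A {\em configuration} is a simplicial map $x:\Delta\to V$. Its graph is
the image of a section $s_x:\R^d\to\tB$. We say that $x$ {\em contains}
the simplices $(\tau,x)$ of this graph, and we call the $d$-dimensional
ones its {\em tiles}. Every simplex of $\tB$ is contained in a
configuration, since any function from $\Z^d$ to the vertices of a
single simplex of $V$ is one.

Order the vertices of $Y$. For a maximal simplex $\alpha$ of $V$, let
$a_\alpha$ be its vertex with least $y$, least $w$ and bit $0$. A {\em
lens} is a triple $(\alpha,\kappa,x)$, where $\kappa$ is a $d$-simplex
of $\Delta$ and $x$ is a configuration that takes values in $\alpha$ and
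equals $a_\alpha$ at all vertices outside $\kappa$. Its {\em cycle} is
the finite sum
$$\ell(x)=\sum_{\dim\tau=d}\big((\tau,x)-(\tau,a_\alpha)\big).$$
There are finitely many lenses up to the action of $\Gamma$. Fix
representatives, and let $\ell_1,\dots,\ell_J\in H_d(B)$ be the images
of their cycles. Every $d$-cell of $B$ occurs in the configuration of
some lens, as the tile over $\kappa$.

For a subcomplex $V'$ of $V$, let $\tX_{V'}$ and $\tB_{V'}$ consist of
the simplices that project into $V'$.

\begin{lemma}\label{inflation}
For every simplex $\alpha$ of $V$, the complex $\tB_\alpha$ is
$(d-1)$-connected. If $\alpha$ is maximal, then $H_d(\tB_\alpha)$ is
generated by cycles of lenses.
\end{lemma}

\begin{proof}
Fix a vertex $a$ of $\alpha$, taking $a=a_\alpha$ if $\alpha$ is
maximal. The free abelian group on the vertices of $\alpha$ has a basis
consisting of $a$ and the differences $a'-a$. The chains of $\tB_\alpha$
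over a simplex $\tau$ of $\Delta$ form a tensor product of copies of
this group, one for each vertex of $\tau$. The boundary operator deletes
one vertex at a time and applies the augmentation to the corresponding
factor. Since the augmentation kills $a'-a$, the chain complex splits as
a direct sum.

One summand has the factor $a$ at every vertex, and is the chain complex
of $\Delta$. Each of the others is indexed by a simplex $\kappa$ of
$\Delta$ and a choice of $a'_v\ne a$ for every vertex $v$ of $\kappa$.
It has one generator for each $\tau\supset\kappa$, with factors $a'_v-a$
at the vertices of $\kappa$ and $a$ at the remaining vertices. This is
the chain complex of $\R^d$ relative to the complement of the open star
of $\kappa$, so its homology is a single $\Z$ in degree $d$. For a set
$I$ of vertices of $\kappa$, let $x_I$ equal $a'_v$ at $v\in I$ and $a$
elsewhere. The generator of this $\Z$ is
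$$\sum_{I\subset\kappa}(-1)^{|\kappa\setminus I|}\,\ell(x_I),$$
because the terms over a simplex not containing $\kappa$ cancel. This
proves the assertions about homology.

It remains to show that $\tB_\alpha$ is simply connected when $d\ge2$.
Start with the graph of the constant configuration $a$, and add the
other vertices $(v,a')$ one at a time. Each addition is a cone on the
link of $(v,a')$ in the complex built so far. This link contains the
link of $v$ in $\Delta$, labelled by $a$, which is a connected sphere.
Every other vertex of the link is joined to that sphere by an edge. So
the link is connected, and van Kampen's theorem applies at each step.
\end{proof}

\begin{theorem}\label{connected}
The pair $(X,B)$ is $d$-connected. The kernel $Z_0$ of
$p_*:H_d(B)\to H_d(K)$ is generated by $\ell_1,\dots,\ell_J$.
\end{theorem}

\begin{proof}
Each $\tX_\alpha$ is homotopy equivalent to $\R^d\times\alpha$, by the
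argument used for $\tilde p$. Hence $(\tX_\alpha,\tB_\alpha)$ is
$d$-connected by Lemma \ref{inflation}. We claim that for every finite
subcomplex $V'$ the pair $(\tX_{V'},\tB_{V'})$ is $d$-connected, and
that its $H_{d+1}$ is generated by the images of the groups
$H_{d+1}(\tX_\alpha,\tB_\alpha)$ with $\alpha\subset V'$.

We induct on the number of simplices. Write $V'$ as the union of a
maximal simplex and the subcomplex left after removing its interior.
Their intersection also has fewer simplices than $V'$. A union of two
$d$-connected CW pairs with $d$-connected intersection is $d$-connected
\cite[\S6.7]{tD}. The statement about $H_{d+1}$ follows from the
relative Mayer--Vietoris sequence, since $H_d$ of the intersection pair
vanishes. This proves the claim, and it passes to the union $V$.

So $(\tX,\tB)$ is $d$-connected, and hence so is $(X,B)$. The chain
complex of $(\tX,\tB)$ consists of free $\Z[\Gamma]$-modules and has no
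homology below degree $d+1$. It follows that $H_{d+1}(\tX,\tB)\to
H_{d+1}(X,B)$ is onto. Therefore $Z_0=\partial H_{d+1}(X,B)$ is
generated by the images of the groups $H_d(\tB_\alpha)$, and maximal
simplices $\alpha$ suffice. Now apply Lemma \ref{inflation}.
\end{proof}

\subsection{Shapes of tiles}

If a point $b$ of a $d$-simplex has barycentric coordinates $b_v$, let
$r(b)$ have coordinates proportional to $\max\big(b_v-\frac1{2d+2},
0\big)$. This defines Lipschitz self-maps $r$ of $\Delta$ and of $\tB$.
They are homotopic to the identity within each simplex, and every
simplex $\tau$ of $\Delta$ has a neighborhood that $r$ maps into $\tau$.

For $b\in\tB$, let $t(b)$ be its projection to $\R^d$, and let $y(b)$
and $w(b)$ be the last two components of $\tilde p(r(b))$. The map
$(t,y,w)$ descends to a map $q:B\to K$ homotopic to $p|_B$. This is the
map of Theorem \ref{main}. Define also
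$$\pos=\pi(t,y):\tB\to\R^d,\qquad
\Theta_0=\big(\rho(t,y),w\big):\tB\to\R^c\times Y.$$

For a configuration $x$, put $h_x=\pos\circ s_x$. Then
$h_x-\mathrm{id}=-A_F\,y\circ s_x$, and the Lipschitz constant of
$y\circ s_x$ is bounded in terms of $N$. We take $A_F$ so small that
$h_x-\mathrm{id}$ is $\frac12$-Lipschitz. Thus $h_x$ is an orientation
preserving bi-Lipschitz homeomorphism of $\R^d$, and the sets $\pos(e)$,
for $e$ a tile of $x$, tile $\R^d$. When we speak of the position, size
or volume of a tile $e$ we mean that of $\pos(e)$. Since
$\pos(e+\gamma)=\pos(e)+\pi\gamma$, the shape depends only on the image
of $e$ in $B$, which we call its {\em type}. The {\em pattern} of $x$ is
the map
$$P_x=s_x\circ h_x^{-1}:\R^d\to\tB.$$
It satisfies $\pos\circ P_x=\mathrm{id}$.

\begin{lemma}\label{collar}
There is a $\delta_0>0$ such that, for every simplex $\tau$ of $\tB$,
the restriction of $\Theta_0\circ P_x$ to the $\delta_0$-neighborhood of
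$\pos(\tau)$ is the same for all configurations $x$ containing $\tau$.
\end{lemma}

\begin{proof}
Let $\bar\tau$ be the projection of $\tau$ to $\Delta$. On a
neighborhood of $\bar\tau$ that $r$ maps into $\bar\tau$, the maps
$y\circ s_x$ and $w\circ s_x$ depend only on $\tau$. So do $h_x$ and
$\Theta_0\circ s_x$. This neighborhood has uniform width, and $h_x^{-1}$
is $2$-Lipschitz.
\end{proof}

\section{Rounding and substitution}

\subsection{Slow maps}

A map $U=(U^1,U^2):\R^d\to\R^c\times Y$ describes the surface
$\rho=U^1\circ\pi$ in $\R^N$, together with a map from that surface to
$Y$. Accordingly, we let $\Gamma$ act by $(\gamma
U)(\xi)=U(\xi-\pi\gamma)+\rho\gamma$, where the addition is in the first
component. Call $U$ {\em slow} if it is $\epsilon_0$-Lipschitz, where
$\epsilon_0$ is a small constant depending only on $N$ and $Y$. Put
$C_0=2\sqrt d+1$.

\begin{lemma}\label{round}
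Each slow map $U$ has a {\em rounding} $[U]$, which is a configuration
with all bits $0$, such that:
\begin{enumerate}
\item $[\gamma U]=[U]+\gamma$ for $\gamma\in\Gamma$;
\item the tiles of $[U]$ that contain a point $\xi$ depend only on the
restriction of $U$ to the closed ball of radius $C_0$ about $\xi$;
\item the $Y$-labels of these tiles are vertices of the smallest simplex
of $Y$ containing $U^2(\xi)$;
\item for each lens $(\alpha,\kappa,x)$ there are a ball $O$ and a point
$u\in\R^c\times Y$, with the same $Y$-component as $a_\alpha$, such that
whenever $U=u$ on $O$, the tiles of $[U]$ over the simplices meeting
$\kappa$ lie in $O$ and have all labels equal to $a_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\R^d$, the equations $\pi(t,y)=\xi$ and $\rho(t,y)=U^1(\xi)$
are equivalent to
$$y=A_Et+U^1(\xi),\qquad \xi=t-A_F\big(A_Et+U^1(\xi)\big).$$
By the contraction principle they have a unique solution
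$(\xi(t),y(t))$. The map $\xi(t)$ is $2$-Lipschitz, and $y(t)$ has
Lipschitz constant at most $\|A_E\|+2\epsilon_0$. For $v\in\Z^d$ define
$$[U](v)=\big(\lfloor y(v)\rfloor,\,w_v,\,0\big),$$
where $w_v$ is the least vertex at which $U^2(\xi(v))$ has its largest
barycentric coordinate. That coordinate is at least $1/(\dim Y+1)$. We
take $C_0\epsilon_0<1/(\dim Y+1)$, so the coordinate of $U^2(\xi)$ at
$w_v$ is positive whenever $|\xi-\xi(v)|\le C_0$. Also, $y(t)$ varies by
less than $1$ on each simplex of $\Delta$. Hence $[U]$ is a
configuration, and (1) holds because $\Gamma\subset\Z^N$.

The vertex of $[U]$ over $v$ has position $v-A_F\lfloor y(v)\rfloor$,
which is within $1$ of $\xi(v)$. Tiles have diameter at most $2\sqrt d$.
So if a tile contains $\xi$, each of its vertices $v$ satisfies
$|\xi(v)-\xi|\le C_0$. This gives (3). It also gives (2), since the
solution $(\xi(v),y(v))$ for $U$ is then the solution for any slow map
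agreeing with $U$ on the ball.

For (4), write $a_\alpha=(y_\alpha,w_\alpha,0)$, pick a vertex $v_0$ of
$\kappa$, and let $y^*=y_\alpha+(\frac12,\dots,\frac12)$. Take
$u=(\rho(v_0,y^*),w_\alpha)$, and let $O$ be the ball of radius $4\sqrt
d+C_0$ about $\pi(v_0,y^*)$. If $U=u$ on $O$ and $|v-v_0|\le2\sqrt d$,
then $y(v)=y^*+A_E(v-v_0)$. For small $A_E$ this gives
$[U](v)=a_\alpha$.
\end{proof}

\subsection{Sites and blocks}

Let $(O,u)$ belong to the $j$th lens $(\alpha,\kappa,x)$. A {\em site of
type $j$} for a slow map $U$ is a ball $O+\pi\gamma$, with
$\gamma\in\Gamma$, on which $U=u+\rho\gamma$. At a site we may leave
$[U]$ as it is, and then the site is {\em off}. Or we may replace the
labels on the translate of $\kappa$ by those of $x+\gamma$, and then the
site is {\em on}. The result is still a configuration, because all the
affected simplices take their labels in one simplex of $V$. The tiles
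that change lie in the ball. Turning the site on changes the count of
tiles of each type by $\ell_j$.

There is a constant $R_1$ with the following property. If a slow map has
a constant value $(\zeta,w_0)$ on a cube of side $R_1$, then it can be
changed in the interior of the cube, remaining slow, so as to have a
site of any given type there. Indeed, $\Gamma$ is cocompact in $\R^N$,
so we can find $\gamma$ with $O+\pi\gamma$ a bounded distance from the
center of the cube and $u+\rho\gamma$ a bounded distance from
$(\zeta,w_0)$. Join these two values by a Lipschitz path of bounded
length, and compose the path with a cutoff function of small slope.

Let $R$ be a multiple of $2JR_1$, and put $Q=[0,R]^d$. Start with the
constant map $(0,w_0)$ and insert one site in each subcube of $Q$ of
side $R_1$, using all $J$ types equally often. Turn on half the sites of
each type. We call the resulting slow map $W$, with these states, the
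{\em block}. It has $(R/R_1)^d/2J$ sites of each type in each state.

The same cutoff argument gives a constant $R_2$, independent of $R$,
with the following property. A slow map with a constant value
$(\zeta,w_0)$ on a cube of side $R+R_2$ can be changed in the interior
of that cube so as to agree with some $\gamma W$ on the
$C_0$-neighborhood of $Q+\pi\gamma$. We call this {\em placing a block}
in the cube. All these changes are made along paths, so they are
homotopies that are fixed outside the cube.

\subsection{The substitution}

All the constants chosen so far depend only on $M$ and $Y$. We next take
a small $\eta>0$, whose value will be fixed in Section 5. We then take
$R$ large, depending on $\eta$, and finally $n$ large, depending on
both. Put $L=\phi^n$.

In each $d$-cell $e$ of $\tB$ choose, equivariantly, a smaller
concentric simplex $D_e$ with $\vol(D_e)\ge(1-\eta)\vol(e)$. Since $e$
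is contractible and $Y$ is connected, we can homotope $\Theta_0$
equivariantly, keeping it fixed near the $(d-1)$-skeleton, to a
Lipschitz map $\Theta$ that has a constant value $(\zeta_e,w_0)$ on each
$D_e$. Lemma \ref{collar} holds for $\Theta$ with some smaller
$\delta>0$ in place of $\delta_0$. We also take $\delta$ so small that,
in every configuration, the sets $\pos(D_e)$ are farther than $\delta$
from the boundaries of the tiles.

For a configuration $x$ define
$$U_x(\xi)=(\psi^n\times g_n)\,\Theta\big(P_x(L^{-1}\xi)\big).$$
The maps $\Theta\circ P_x$ are uniformly Lipschitz, so our hypotheses
make $U_x$ slow when $n$ is large. Moreover
$U_{x+\gamma}=(M^n\gamma)U_x$. For each tile $e$ of $x$, the map $U_x$
has the constant value $(\psi^n\zeta_e,w_0)$ on $L\pos(D_e)$. We call
$L\pos(e)$ the {\em supertile} of $e$.

Consider the cubes of a grid of side $R+R_2$ that lie in $L\pos(D_e)$.
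Reserve one of them, and place a block in each of the remaining $n_e$
cubes. We do this for one $e$ in each $\Gamma$-orbit, and use the
translate by $M^n\gamma$ for $e+\gamma$. Since $\|L^{-1}\|\to0$ and the
boundary of $\pos(D_e)$ has measure zero, for large $n$ we have
\begin{equation}\label{blocks}
(1-2\eta)\,|\det L|\vol(e)\le n_e(R+R_2)^d\le|\det L|\vol(e).
\end{equation}
Let $\hat U_x$ be the slow map obtained from $U_x$ by placing these
blocks in all the supertiles.

Assign distinct integers $k_e\ge3$ to the tile types. Form the rounding
$[\hat U_x]$ and set the sites to their given states. In the middle of
the reserved cube of each supertile, change the bit to $1$ on a cube of
$k_e^d$ vertices of $\Z^d$, again equivariantly. We call this cube of
vertices a {\em marker}, and we take $R$ large enough to leave a margin
around it. The resulting configuration is $S(x)$. It satisfies
$S(x+\gamma)=S(x)+M^n\gamma$.

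In Section 5 we will change the states of some sites. The rest of this
section applies to any equivariant choice of states for which every
supertile has at least one site of each type turned on.

\begin{prop}\label{sigma}
Let $n$ be large. For every simplex $\tau$ of $\tB$, the tiles of $S(x)$
that come within distance $1$ of $L\pos(\tau)$ are the same for all $x$
containing $\tau$. The formula
$$\tsigma(b)=P_{S(x)}\big(L\pos(b)\big),\qquad b\in s_x(\R^d),$$
defines a continuous self-map of $\tB$. It descends to a map
$\sigma:B\to B$ with $q\sigma\simeq f_nq$.
\end{prop}

\begin{proof}
For large $n$, the image under $L$ of the $\delta$-neighborhood of
$\pos(\tau)$ contains the $(C_0+1)$-neighborhood of $L\pos(\tau)$. On
this set $U_x$ depends only on $\tau$. The set meets no blocks or
markers except those of $\tau$ itself, in case $\tau$ is a tile. Lemma
\ref{round}(2) now gives the first statement. So $\tsigma$ is well
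defined, and it is continuous on each closed simplex. It satisfies
$\tsigma(b+\gamma)=\tsigma(b)+M^n\gamma$, and therefore descends to $B$.

The maps $(t,y)\circ\tsigma$ and $M^n\circ(t,y)$ from $\tB$ to $\R^N$
both change by $M^n\gamma$ when $b$ changes by $\gamma$. The linear
homotopy between them descends to a homotopy between the torus
components of $q\sigma$ and $f_nq$.

For the other component, consider the map $B\to Y$ given by
$b\mapsto\hat U_x^2(L\pos(b))$. Removing the blocks, and then deforming
$\Theta$ back to $\Theta_0$, gives a homotopy from this map to $g_n\circ
w$. On the other hand, $\hat U_x^2(L\pos(b))$ and $w(\tsigma(b))$ always
lie in a common simplex of $Y$. This follows from Lemma \ref{round}(3)
for the tiles not affected by sites, and from Lemma \ref{round}(4) for
the others. So the map is also linearly homotopic to $w\circ\sigma$.
\end{proof}

The image of the $(d-1)$-skeleton under $\sigma$ has measure zero in
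each $d$-cell of $B$, and does not depend on the states of the sites.
Choose a {\em marked point} in the interior of each $d$-cell, outside
this image, and lift these points to $\tB$. Call $e'$ a {\em child} of
$e$ if its marked point lies in $\tsigma(e)$. Then every tile of $S(x)$
is a child of exactly one tile of $x$.

\begin{theorem}\label{tiling}
For large $n$, the space $\inv(B,\sigma)$ is homeomorphic to the tiling
space of a substitution with expansion $L$, and the substitution acts as
the map induced by $\sigma$. If $M$ is a multiple of the identity, the
tiles are labelled simplices.
\end{theorem}

\begin{proof}
Let $\sigma$ act on maps $P:\R^d\to B$ by $(\sigma
P)(\xi)=\sigma(P(L^{-1}\xi))$. Modulo $\Gamma$, this takes $P_x$ to
$P_{S(x)}$. Thanks to the sites that are on, the interior of each
supertile contains tiles of every type. In particular, given $e$, there
is a $\gamma$ such that $\tsigma(e)$ contains $e+\gamma$ in its
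interior. The contraction $\xi\mapsto L^{-1}(\xi+\pi\gamma)$ has a fixed
point $\xi_0$ in the interior of $\pos(e)$. Take a configuration $x$
containing $e$, and let $P_0(\xi)$ be $P_x(\xi+\xi_0)$ modulo $\Gamma$.
Then $\sigma P_0=P_0$ near the origin. So the maps $\sigma^jP_0$
stabilize on each ball, to a map $P_\infty$ fixed by $\sigma$.

The map $P_\infty$ describes a tiling by the sets $\pos(e)$, labelled by
their types, with finitely many patches of each size. Each of its
patches lies in an iterated image of one tile, and every supertile
contains every type, so the tiling is repetitive. Let $\Om$ be its hull,
that is, the compact space of maps that agree on each ball with a
translate of $P_\infty$. The continuous map $\sigma$ permutes the
translates of $P_\infty$, so it maps $\Om$ onto $\Om$.

It is also injective. In $\sigma P$, join two vertices with bit $1$ if
they span an edge. A cluster that comes from a site has at most $d+1$
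vertices, while a marker has $k_e^d>d+1$. So the markers can be
recognized, and they give the type and position of every tile of $P$. It
follows that if $\sigma P$ has a period $\xi$, then $P$ has the period
$L^{-1}\xi$. Iterating would give arbitrarily short periods, which is
impossible unless $\xi=0$.

Now send $P\in\Om$ to the sequence $\big((\sigma^{-j}P)(0)\big)_{j\ge0}$
in $\inv(B,\sigma)$. By Proposition \ref{sigma}, the $j$th term
determines $\sigma^{-(j-1)}P$ on the unit ball, and hence determines $P$
on the image of that ball under $L^{j-1}$. So this map is injective.
Each of its coordinates is onto $B$, because every type occurs, so by
compactness it is surjective. It is therefore a homeomorphism.

It remains to make each supertile an exact union of tiles. If $M$ is a
multiple of the identity, then $\Delta$ refines $L\Delta$ and there is
nothing to do. In general, write $\xi_e$ for the position of the marked
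point of $e$. Let $A_e$ be the set of limits of $L^{-j}\xi_{e_j}$, over
all chains $e=e_0,e_1,\dots$ in which each term is a child of the one
before. Let $D$ bound the diameters of the tiles, and let
$\epsilon=\|L^{-1}\|\le\frac12$. The $j$th and $(j+1)$st points of such
a sequence differ by at most $\epsilon^jD$. Hence $A_e$ is compact and
lies within $2\epsilon D$ of $\pos(e)$. Moreover
$A_{e+\gamma}=A_e+\pi\gamma$, and $LA_e$ is the union of the sets
$A_{e'}$ over the children $e'$ of $e$.

We check that, for each configuration $x$, the sets $A_e$ of its tiles
form a tiling. Given $\xi$, consider the tile of $S^j(x)$ containing
$L^j\xi$, together with its ancestors. As $j$ varies there are finitely
many possible ancestors at each level, so K\"onig's lemma gives a chain
converging to $\xi$. Thus the $A_e$ cover $\R^d$. There is an $s>0$,
independent of $n$, such that each $\pos(e)$ contains a ball of radius
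$2s$. Let $O_e$ be the concentric ball of radius $s$. When $2\epsilon
D<s$, this ball meets $A_{e'}$ for no other tile $e'$ of $x$, and so
$O_e\subset A_e$. Along any chain we have $L^{-j}O_{e_j}\subset A_e$, so
$A_e$ is the closure of its interior. Finally, suppose that a nonempty
open set lies in both $A_e$ and $A_{e'}$. For large $j$ its image under
$L^j$ contains $O_{e''}$ for some tile $e''$ of $S^j(x)$. Then $e''$
descends from both $e$ and $e'$, so $e=e'$.

Replacing each $\pos(e)$ by $A_e$, with the same label, identifies $\Om$
with the tiling space of a substitution with prototiles $A_e$ and
expansion $L$. By what we have shown, this substitution is primitive,
has finitely many patches of each size, and is nonperiodic.
\end{proof}

\section{Switching and cohomology}

Let $C_d(B)$ be the group of cellular $d$-chains, with the $\ell^1$
norm. Since $B$ has dimension $d$, the group $H_d(B)$ is the subgroup of
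cycles, and it is a direct summand. Define an endomorphism of $C_d(B)$
by
$$\sigma_\#(e)=\pm\sum_{e'\text{ a child of }e}e',$$
where the sign is that of $\det L$ and tiles are replaced by their
types. Near each preimage of a marked point, $\sigma$ is a local
homeomorphism, with local degree equal to this sign. Computing degrees
at the marked points shows that $\sigma_\#$ restricts to $\sigma_*$ on
$H_d(B)$.

Extend $\vol$ linearly to $C_d(B)$. The two configurations of a lens
agree outside the simplices that meet $\kappa$, so the tiles over those
simplices fill the same region in both. Hence $\vol(\ell_j)=0$, and
$\vol$ vanishes on $Z_0$ by Theorem \ref{connected}.

\begin{lemma}\label{count}
There are positive constants $C_1$ and $c_1$, independent of $\eta$, $R$
and $n$, such that for $\eta\le\frac14$ and large $R$ and $n$ the
following hold when all blocks are in their original states.
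\begin{enumerate}
\item If $z\in C_d(B)$ and $\vol(z)=0$, then $\|\sigma_\#z\|\le
C_1\eta\,|\det L|\,\|z\|$.
\item Every supertile has at least $c_1|\det L|$ sites of each type in
each state.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R$ so that $(R-2C_0)^d\ge(1-\eta)(R+R_2)^d$. A supertile has
$n_e(R/R_1)^d/2J$ sites of each type in each state, so (2) follows from
(\ref{blocks}).

For a block placed on $Q+\pi\gamma$, count by type the tiles whose
marked points lie in $Q+\pi\gamma$. By Lemma \ref{round}(1) and (2), the
result is the same chain $\nu$ for every block in every supertile. Tiles
have bounded diameter and their volumes are bounded below, so
$\|\nu\|=O(R^d)$.

The other children of $e$ lie in the $C_0$-neighborhood of $L\pos(e)$,
outside $n_e$ disjoint cubes of side $R-2C_0$. For large $n$ that
neighborhood has volume at most $(1+\eta)|\det L|\vol(e)$. By
(\ref{blocks}), the region left for these children has volume at most
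$4\eta|\det L|\vol(e)$, so there are $O(\eta|\det L|)$ of them. Also by
(\ref{blocks}), $n_eR^d=(1+O(\eta))|\det L|\vol(e)$. Therefore
$$\pm\sigma_\#(e)=|\det L|\,\vol(e)\,R^{-d}\nu+O(\eta|\det L|),$$
with an implied constant that depends only on $B$. The first term
cancels on chains of volume zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $q$ is $d$-connected by Theorem \ref{connected}. Proposition
\ref{sigma} and Theorem \ref{tiling} give the homotopy $q\sigma\simeq
f_nq$, statement (1), and the last sentence of the theorem. Since
$H_k(X,B)=0$ for $k\le d$, the map $q^*:H^k(K;G)\to H^k(B;G)$ is
bijective for $k<d$, and in degree $d$ there is an exact sequence
\begin{equation}\label{exact}
0\to H^d(K;G)\xrightarrow{q^*}H^d(B;G)\to\Hom(Z_0,G).
\end{equation}
The last map is evaluation on cycles. Here we have used that
$H^{d+1}(X,B;G)=\Hom(H_{d+1}(X,B),G)$ and that $H_{d+1}(X,B)$ maps onto
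$Z_0$. \Cech cohomology turns the inverse limit into a direct limit, and
direct limits are exact, so (2) follows.

For (3) we choose the states of the sites so that $\sigma_*Z_0=0$. Let
$Z_1$ be the group of cycles $z$ for which $q_*z$ is a torsion class.
Then $C_d(B)/Z_1$ is torsion free, so there is a projection
$\Pi:C_d(B)\to Z_1$. Every element of $Z_1$ has a nonzero multiple in
$Z_0$, so $\vol$ vanishes on $Z_1$. Since $Z_0$ is free, we can also
choose homomorphisms $m_j:Z_0\to\Z$ with $z=\sum_jm_j(z)\ell_j$ for all
$z\in Z_0$. Neither $\Pi$ nor the $m_j$ depend on $\eta$, $R$ or $n$.

Start with all blocks in their original states. For $z\in Z_1$ we have
$q_*\sigma_*z=(f_n)_*q_*z=0$ by hypothesis, so $\sigma_*Z_1\subset Z_0$.
Hence, for each tile type $e$,
$$\sigma_*\Pi e=\sum_{j=1}^Jm_{e,j}\,\ell_j,\qquad
m_{e,j}=m_j(\sigma_*\Pi e).$$
By Lemma \ref{count}(1), $|m_{e,j}|\le C_2\eta|\det L|$ for a constant
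$C_2$ independent of $\eta$, $R$ and $n$. {\em We now fix $\eta$ so that
$C_2\eta<c_1$.}

Changing the state of one site of type $j$ in the supertile of $e$ adds
$\ell_j$ or $-\ell_j$ to $\sigma_\#(e)$, and has no other effect on
$\sigma_\#$. By Lemma \ref{count}(2), there are more than $|m_{e,j}|$
sites available for each sign. So we can change states so as to subtract
$\sum_jm_{e,j}\ell_j$ from $\sigma_\#(e)$ for every $e$, while leaving a
site of each type on. The results of Section 4 apply to the new map
$\sigma'$, and
$$\sigma'_\#=\sigma_\#-\sigma_*\Pi.$$
Thus $\sigma'_*$ vanishes on $Z_1$, and in particular on $Z_0$. Every
class in the image of $(\sigma')^*$ therefore evaluates to zero on
$Z_0$, and by (\ref{exact}) it lies in the image of $q^*$. So $q^*$ is
surjective in the limit.
\end{proof}

\noindent{\em Remark.} Even without the hypothesis of (3), the sequence
(\ref{exact}) embeds the cokernel of $q^*$, for $G=\Z$, in a direct
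limit of free groups. So $q^*$ is always an isomorphism on torsion
subgroups in all degrees $k\le d$.

\section{Which cohomology occurs}

\subsection{Finite coefficients and integer coefficients}

\begin{theorem}\label{converse}
Let $Y$ be a finite connected complex of dimension at most $d$, let
$g:Y\to Y$ be any map, and let $m\ge2$. Put $G_k=\dir(H^k(Y),g^*)$.
There are a multiple $\lambda$ of $m$ and a substitution on labelled
$d$-simplices, with expansion $\lambda I$, such that
$$\check H^*(\Om;\Z/m)\cong\dir\big(H^*(Y;\Z/m),g^*\big).$$
This isomorphism preserves products and cohomology operations, and
carries $\sigma^*$ to $g^*$. Furthermore, for $1\le k\le d$,
$$\check H^k(\Om)\cong G_k\oplus\Z[1/\lambda]^{r_k},\qquad
r_k=\sum_{j=1}^k\binom dj\rank G_{k-j}.$$
\end{theorem}

\begin{proof}
Let $\lambda_0$ be a positive integer divisible by $m$, by the order of
the torsion subgroup of $H_*(Y)$, and by the product of the nonzero
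eigenvalues of $g^*$ on $H^*(Y;\Q)$. Apply Theorem \ref{main} with $N=d$,
$M=\lambda_0I$ and $g_n=g$, and put $\lambda=\lambda_0^n$.

By the K\"unneth formula, $H_d(K)$ is the sum of the groups
$H_j(\T^d)\otimes H_{d-j}(Y)$, on which $f_n$ acts by $\lambda^j\otimes
g_*$. The summand with $j=0$ is free because $\dim Y\le d$, and
$\lambda^j$ kills the torsion of the others. So $q^*$ is bijective in
all degrees $k\le d$.

Likewise $H^k(K;G)$ is the sum of the groups $H^j(\T^d)\otimes
H^{k-j}(Y;G)$, with $f_n^*=\lambda^j\otimes g^*$. For $G=\Z/m$, the
terms with $j\ge1$ die in the limit. The isomorphism is then induced by
the map $B\to Y$, so it respects all natural operations. For $G=\Z$, the
term with $j=0$ gives $G_k$, and a term with $j\ge1$ gives $\binom dj$
copies of $G_{k-j}\otimes\Z[1/\lambda]$. The module
$H^{k-j}(Y)\otimes\Z[1/\lambda]$ is free, and by the choice of
$\lambda_0$ the map $g^*$ is invertible on its quotient by the
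generalized kernel. So $G_{k-j}\otimes\Z[1/\lambda]$ is that quotient,
which is free of rank equal to $\rank G_{k-j}$.
\end{proof}

By the Anderson--Putnam theorem, every ring $\check H^*(\Om;\Z/m)$ has
the form in Theorem \ref{converse}. So this is a complete description of
these rings. For the integral groups we obtain the following.

\begin{corollary}\label{groups}
Let $G_1,\dots,G_d$ be stationary groups, with $G_1$ torsion free. There
are integers $\lambda\ge2$ and $r_k\ge0$ and a substitution of $\R^d$
with $\check H^k(\Om)\cong G_k\oplus\Z[1/\lambda]^{r_k}$ for $1\le k\le
d$.

In particular, $T_1,\dots,T_d$ are the torsion subgroups of $\check
H^1(\Om),\dots,\check H^d(\Om)$ for some substitution of $\R^d$ if and
only if they are finite abelian groups and $T_1=0$.
\end{corollary}

\begin{proof}
The torsion subgroup $T_k$ of a stationary group $G_k$ is finite, and is
therefore a direct summand. The quotient is the direct limit of a free
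abelian group under an integer matrix. Realize this matrix by a self-map
of a wedge of $k$-spheres. Realize each cyclic summand $\Z/a$ of $T_k$
by a $k$-cell attached to $S^{k-1}$ with degree $a$, carrying the
identity map. Let $(Y,g)$ be the wedge of all these, and apply Theorem
\ref{converse}. The conditions on the $T_k$ are necessary by the
Anderson--Putnam theorem.
\end{proof}

Some extra summand is unavoidable in general, since $\check
H^k(\Om;\R)$ always contains the constant $k$-forms.

\subsection{The action of the substitution}

For self-similar tilings there is one further restriction, on
eigenvalues. It is essentially known (compare \cite{Kw,ST}), and we
include a proof in the form that we need.

\begin{lemma}\label{bound}
Suppose that the expansion $L$ of a substitution is a similarity with
ratio $\lambda$. Then $\check H^k(\Om;\R)$ is the direct sum of two
$\sigma^*$-invariant subspaces. The first is $\Lambda^k(\R^d)^*$ with
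the action of $L$. On the second, all eigenvalues have modulus less than
$\lambda^k$.
\end{lemma}

\begin{proof}
We use the fact that real \Cech cohomology is computed by
pattern-equivariant forms \cite{KP,Sad}. These are the maps
$\omega:\Om\to\Lambda^k(\R^d)^*$ that are smooth along orbits and depend
only on the patch within some radius of the origin. Taking the mean with
respect to the invariant measure kills exact forms, fixes constant
forms, and intertwines $\sigma^*$ with $L^*$. This gives the splitting,
with the classes of mean zero as the second summand.

Let $\omega$ be a closed complex form of mean zero with
$\sigma^*[\omega]=\theta[\omega]$ and $|\theta|\ge\lambda^k$. Let $\chi$
be a smooth probability density supported in the unit ball, and put
$$\omega_j(T)=\theta^{-j}(L^j)^*\int\chi(\xi)\,
\omega(\sigma^jT-L^j\xi)\,d\xi.$$
This is an average of translates of $\theta^{-j}(\sigma^j)^*\omega$, so
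it represents $[\omega]$. It depends only on the patch within a radius
that is independent of $j$. By unique ergodicity the integral tends to
zero uniformly in $T$, while $\theta^{-j}(L^j)^*$ is bounded. So
$\omega_j\to0$ uniformly. Integrate $\omega_j$ over the $k$-cells of a
fixed locally derived polyhedral tiling. We obtain cocycles that
represent $[\omega]$, lie in a fixed finite-dimensional space, and tend
to zero. Hence $[\omega]=0$.
\end{proof}

\begin{theorem}\label{action}
\begin{enumerate}
\item Let $\phi$ be an expanding similarity of $\R^d$. For every
substitution with expansion $\phi$ there is an integer matrix $M$, with
a Perron splitting for which $M|_E$ is conjugate to $\phi$, such that
$(\check H^1(\Om),\sigma^*)\cong\dir(\Z^N,M^T)$. Conversely, for every
such $M$ and every large $n$, some substitution with expansion $\phi^n$
has $(\check H^1(\Om),\sigma^*)\cong\dir(\Z^N,(M^T)^n)$.
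\item Let $\lambda\ge2$ be an integer and let $1\le k\le d$. For every
substitution with expansion $\lambda I$, the action of $\sigma^*$ on
$\check H^k(\Om;\Q)$ is conjugate to $\lambda^kI_{\binom dk}\oplus A$,
where $A$ is a nonsingular integer matrix (possibly empty) of spectral
radius less than $\lambda^k$. Conversely, for every such $A$ and every
large $n$, some substitution with expansion $\lambda^nI$ has
$$\check H^k(\Om)\cong\Z[1/\lambda]^{\binom dk}\oplus\dir(\Z^r,A),$$
where $r$ is the size of $A$ and $\sigma^*$ acts by $\lambda^{nk}\oplus
A^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $M^T$ be the matrix of the substitution on the first
cohomology of an Anderson--Putnam complex, which is a free group. The
direct limit discards only the eigenvalue $0$, so Lemma \ref{bound}
gives the Perron splitting. The converse is Theorem \ref{main} with $Y$
a point.

For (2), Lemma \ref{bound} shows that the $\lambda^k$-eigenspace has
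dimension $\binom dk$ and has an invariant complement on which all
eigenvalues are smaller. Both subspaces are rational. By the
Anderson--Putnam theorem, $\sigma^*$ maps a lattice in the complement
into itself, and this gives $A$.

For the converse, let $Y$ be a wedge of $r$ spheres of dimension $k$.
There is a based map $g_n$ inducing $A^n$ on $H^k(Y)$ with
$\Lip(g_n)=O(\|A^n\|^{1/k})$. To construct it, choose in each sphere
$O(\|A^n\|)$ disjoint discs of radius comparable to $\|A^n\|^{-1/k}$.
Map each disc with degree $\pm1$ onto the appropriate sphere, and send
everything else to the base point. Then $\Lip(g_n)\lambda^{-n}\to0$, and
the homology of $K=\T^d\times Y$ is torsion free. Since
$H^k(K)=H^k(\T^d)\oplus H^k(Y)$, Theorem \ref{main} with $M=\lambda I$
gives the result.
\end{proof}

\section{Examples: torsion and fundamental groups}

\begin{example}
{\em Take $d=2$, $Y=\R P^2$, $g=\mathrm{id}$ and $m=2$ in Theorem
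\ref{converse}, with $\lambda_0=2$. We obtain a substitution on labelled
triangles with
$$\check H^1(\Om)=\Z[1/2]^2,\qquad \check H^2(\Om)=\Z[1/2]\oplus\Z/2,$$
and with $\check H^*(\Om;\Z/2)=(\Z/2)[a]/(a^3)$. Any other closed
connected surface may be used in the same way.}
\end{example}

\begin{example}\label{golden}
{\em Let $M$ be the direct sum of $d$ copies of
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so that
$\phi$ is multiplication by the golden mean. With $d=2$ and $Y$ a point,
we obtain a planar tiling space whose cohomology ring is that of $\T^4$
truncated above degree $2$. Its groups are $\check H^1=\Z^4$ and $\check
H^2=\Z^6$, while those of the Penrose space are $\Z^5$ and $\Z^8$
\cite{ap}. Now let $Y$ be a wedge of discs attached to circles by maps
of nonzero degree, and let $g=\mathrm{id}$. By the remark in Section 5,
every finite abelian group is the torsion subgroup of $\check H^2$ for a
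planar substitution whose expansion is a power of the golden mean.}
\end{example}

Theorem \ref{main} also controls nonabelian invariants. G\"ahler, Liu
and Sadun \cite{GLS} define the \'etale fundamental group of $\Om$ as
the inverse limit of the deck groups of its connected finite regular
covers. They prove that it is the inverse limit of the profinite
completions of the fundamental groups of the approximants.

\begin{theorem}\label{pi1}
Let $d\ge2$ and let $G$ be a finitely presented group. There is a
substitution of $\R^d$ with $\Om=\inv(B,\sigma)$, where
$\pi_1(B)\cong\Z^{2d}\times G$ and $\sigma$ induces an automorphism of
$\pi_1(B)$. The \'etale fundamental group of $\Om$ is the profinite
completion of $\Z^{2d}\times G$.
\end{theorem}

\begin{proof}
Take $M$ as in Example \ref{golden}, let $Y$ be a finite complex with
fundamental group $G$, and let $g_n=\mathrm{id}$. Since $d\ge2$, the map
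$q$ is an isomorphism on $\pi_1$. The map $f_n$ is a homeomorphism and
$q\sigma\simeq f_nq$, so $\sigma$ is an isomorphism on $\pi_1$ as well.
\end{proof}

The cohomology of a substitution tiling space can always be computed.
Its covering spaces behave differently.

\begin{corollary}
No algorithm decides, given a planar substitution on labelled triangles
with integer expansion factor, whether its tiling space has a connected
finite regular cover with nonabelian deck group.
\end{corollary}

\begin{proof}
Bridson and Wilton \cite{BW} proved that no algorithm decides whether a
finitely presented group $G$ has a nontrivial finite quotient. Given
$G$, let $Y$ be a triangulated presentation complex of $G*G$. Apply
Theorem \ref{main} with $N=d=2$, $M=2I$ and $g_n=\mathrm{id}$. The
\'etale fundamental group of the resulting space is the product of an
abelian group and the profinite completion of $G*G$. This completion is
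trivial if $G$ has no nontrivial finite quotient. Otherwise it is
nonabelian, since a free product of two nontrivial finite groups is
residually finite and nonabelian.

It remains to see that a suitable substitution can be computed from $G$.
The complex $B$ and the map $p|_B$ are explicit. A candidate for
$\sigma$ is a finite table that assigns to each triangle of $B$ a
labelling of its $2^n$-fold enlargement. The proof of Theorem
\ref{tiling} uses only that the table defines a map of $B$, that it has
the first property in Proposition \ref{sigma}, that every supertile
contains every type in its interior, and that the markers can be
recognized as described there. Each of these is a finite check. If
$p\sigma$ is homotopic to $f_np$, this can be confirmed by enumerating
simplicial homotopies on subdivisions. We run these tests on all
candidates in parallel. By Theorem \ref{main}, some candidate passes
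them.
\end{proof}

\begin{thebibliography}{BDHS}

\bibitem[AP]{ap} J.~E. Anderson and I.~F. Putnam, Topological invariants
for substitution tilings and their associated $C^*$-algebras, {\em
Ergodic Theory Dynam. Systems} {\bf 18} (1998), 509--537.

\bibitem[BBJS]{BBJS} M. Barge, H. Bruin, L. Jones and L. Sadun,
Homological Pisot substitutions and exact regularity, {\em Israel J.
Math.} {\bf 188} (2012), 281--300.

\bibitem[BDHS]{BDHS} M. Barge, B. Diamond, J. Hunton and L. Sadun,
Cohomology of substitution tiling spaces, {\em Ergodic Theory Dynam.
Systems} {\bf 30} (2010), 1607--1627.

\bibitem[BWW]{BWW} A. Bj\"orner, M. Wachs and V. Welker, Poset fiber
theorems, {\em Trans. Amer. Math. Soc.} {\bf 357} (2005), 1877--1899.

\bibitem[BW]{BW} M. Bridson and H. Wilton, The triviality problem for
profinite completions, {\em Invent. Math.} {\bf 202} (2015), 839--874.

\bibitem[CS]{CS} A. Clark and L. Sadun, When shape matters: deformations
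of tiling spaces, {\em Ergodic Theory Dynam. Systems} {\bf 26} (2006),
69--86.

\bibitem[tD]{tD} T. tom Dieck, {\em Algebraic Topology}, European
Mathematical Society, 2008.

\bibitem[GHK]{GHK} F. G\"ahler, J. Hunton and J. Kellendonk, Integral
cohomology of rational projection method patterns, {\em Algebr. Geom.
Topol.} {\bf 13} (2013), 1661--1708.

\bibitem[GLS]{GLS} F. G\"ahler, J. Liu and L. Sadun, Covers of tiling
spaces, arXiv:2606.14276.

\bibitem[KP]{KP} J. Kellendonk and I.~F. Putnam, The Ruelle--Sullivan
map for actions of $\R^n$, {\em Math. Ann.} {\bf 334} (2006), 693--711.

\bibitem[Ke]{Ken} R. Kenyon, The construction of self-similar tilings,
{\em Geom. Funct. Anal.} {\bf 6} (1996), 471--488.

\bibitem[KS]{KS} R. Kenyon and B. Solomyak, On the characterization of
expansion maps for self-affine tilings, {\em Discrete Comput. Geom.}
{\bf 43} (2010), 577--593.

\bibitem[Kw]{Kw} J. Kwapisz, Rigidity and mapping class group for
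abstract tiling spaces, {\em Ergodic Theory Dynam. Systems} {\bf 31}
(2011), 1745--1783.

\bibitem[Li]{Lind} D. Lind, The entropies of topological Markov shifts
and a related class of algebraic integers, {\em Ergodic Theory Dynam.
Systems} {\bf 4} (1984), 283--300.

\bibitem[LRT]{LRT} J. Liu, J. Rosenberg and R. Trevi\~no, New results on
tilings via cup products and Chern characters on tiling spaces,
arXiv:2409.18789.

\bibitem[Ma]{Mal} G.~R. Maloney, Simple dimension groups that are
isomorphic to stationary inductive limits, arXiv:1507.03275.

\bibitem[Sa]{Sad} L. Sadun, Pattern-equivariant cohomology with integer
coefficients, {\em Ergodic Theory Dynam. Systems} {\bf 27} (2007),
1991--1998.

\bibitem[ST]{ST} S. Schmieding and R. Trevi\~no, Self affine Delone sets
and deviation phenomena, {\em Comm. Math. Phys.} {\bf 357} (2018),
1071--1112.

\bibitem[So1]{Sol1} B. Solomyak, Dynamics of self-similar tilings, {\em
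Ergodic Theory Dynam. Systems} {\bf 17} (1997), 695--738.

\bibitem[So2]{Sol2} B. Solomyak, Pseudo-self-affine tilings in $\R^d$,
{\em J. Math. Sci. (N.Y.)} {\bf 140} (2007), 452--460.

\end{thebibliography}

\end{document}
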